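\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}

\title{An embedding theorem for sofic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for an arbitrary $\Z$-subshift to embed in an arbitrary sofic shift. This problem goes back to Boyle's observation in 1983 that Krieger's embedding theorem fails for sofic targets. It was recently solved for near Markov targets by Marcus, Meyerovitch and Wu.

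We divide the target into finitely many strata using its syntactic semigroup. A sliding block code can be deformed to an embedding provided that it satisfies a periodic point condition, and that over the closure of each stratum it is either a conjugacy or leaves room. In a recurrent stratum room is measured by entropy. In a wandering stratum it is either automatic or measured by an explicit $\sigma$-finite measure.

When the domain is also sofic, it is decidable whether there is an embedding whose image contains no infinite stratum. In particular, proper embeddability is decidable for irreducible targets with finite derived shift. The conjugacy alternative cannot be avoided, even for mixing sofic shifts of different entropies.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The proper subsystems of a mixing shift of finite type (SFT) are characterized by entropy and periodic points. Write $q_n(X)$ for the number of points of least period $n$ in $X$.

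\begin{theorem}[Krieger's embedding theorem \cite{K82}]
Let $Y$ be a mixing SFT and let $X$ be a subshift with $h(X)<h(Y)$. Then $X$ embeds in $Y$ if and only if $q_n(X)\le q_n(Y)$ for all $n$.
\end{theorem}

Boyle \cite{B} showed that this statement is false for mixing sofic targets, and gave a sufficient condition. Since then the problem has been solved under additional assumptions of three kinds. Thomsen \cite{T} treated a class of domains that includes the mixing SFTs. MacDonald \cite{Mac}, and then Marcus, Meyerovitch, Thomsen and Wu \cite{MMTW}, treated embeddings that factor through an irreducible SFT. Krieger \cite{K25} found classes of sofic targets for which his original conditions suffice, and Marcus, Meyerovitch and Wu \cite{MMW} characterized the subsystems of \emph{near Markov} shifts. These are the images of irreducible SFTs under codes that are one-to-one off a finite set. The characterization of proper subsystems in \cite{MMW} is decidable for irreducible sofic domains. The problem for a general sofic target, mixing or not, is recorded as open in \cite{Mac,MMTW}. We solve it here, with no assumption on the domain.

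By a \emph{map} between subshifts we always mean a sliding block code. We begin with a particular case that needs little terminology. A word $w$ of an irreducible sofic shift $Y$ is \emph{synchronizing} if $uwv$ occurs in $Y$ whenever $uw$ and $wv$ do. The \emph{derived shift} $\partial Y$ consists of the points of $Y$ that contain no synchronizing word.

\begin{theorem}\label{thm:top}
Let $Y$ be an irreducible sofic shift and let $X$ be a subshift with $h(X)<h(Y)$. Let $f:X\to Y$ be a map that is injective on $Z=f^{-1}(\partial Y)$. Then $f|_Z$ extends to an embedding $\rho:X\to Y$ with $\rho^{-1}(\partial Y)=Z$ if and only if $q_n(X\setminus Z)\le q_n(Y\setminus\partial Y)$ for all $n$.
\end{theorem}

The derived shift can be any sofic shift, so reducible targets have to be understood even if one only cares about mixing ones. In Section~\ref{sec:defs} we attach the following explicit data to a sofic shift $Y$.
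\begin{itemize}
\item A finite partition into invariant \emph{strata} $\Sigma_J$, $J\in\cJ$, whose closures $Y_J$ are sofic. An index $J$ is either \emph{regular}, in which case $Y_J$ is irreducible, or \emph{null}, in which case the points of $\Sigma_J$ are wandering in $Y_J$.
\item For each $y$ with $\sigma^ny=y$, a \emph{monodromy} $\mu_n(y)$. It takes values in a finite set that does not depend on $n$.
\item For each null $J$, a $\sigma$-finite measure on $\Sigma_J$. We call $J$ \emph{balanced} if this measure is shift invariant. In that case the \emph{surplus} $\delta_J(f)$ of a map $f:X\to Y$ is an improper integral of $1-|f^{-1}(y)|$ over the orbits in $\Sigma_J$.
\end{itemize}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $Y$ be a sofic shift and let $X$ be a subshift. Then $X$ embeds in $Y$ if and only if there is a map $f:X\to Y$ with the following two properties. First, for every $n$ and every value $c$ of the monodromy,
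\begin{equation}\label{eq:per}\tag{Per}
\begin{split}
&\#\{x\in X\text{ of least period }n:\ \mu_n(f(x))=c\}\\
&\qquad\le\#\{y\in Y\text{ of least period }n:\ \mu_n(y)=c\}.
\end{split}
\end{equation}
Second, for every $J\in\cJ$ one of the following holds:
\begin{enumerate}
\item $f$ restricts to a conjugacy from $f^{-1}(Y_J)$ onto $Y_J$.
\item $J$ is regular and $h(f^{-1}(Y_J))<h(Y_J)$.
\item $J$ is null, and either $J$ is not balanced or $\delta_J(f)>0$.
\end{enumerate}
Given such an $f$, there is an embedding that sends each $x\in X$ to the stratum of $f(x)$.
\end{theorem}

For a mixing SFT target there is one stratum and one value of the monodromy. A map $f$ then exists by Boyle's extension lemma \cite{B} as soon as the periodic point condition holds, so Theorem~\ref{thm:main} becomes Krieger's theorem. For sofic targets the existence of a suitable map is a real restriction, which in \cite{MMW} takes the form of the existence of a blowup of the domain.

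When $X$ is sofic, and alternative (1) is used only for single periodic orbits, the search for $f$ can be made finite. Call an embedding \emph{thin} if its image contains no infinite $Y_J$.

\begin{theorem}\label{thm:decide}
There is an algorithm which, given sofic shifts $X$ and $Y$, decides whether there is a thin embedding of $X$ in $Y$.
\end{theorem}

\begin{corollary}\label{cor:finite}
Given a sofic shift $X$ and an irreducible sofic shift $Y$ such that $h(X)<h(Y)$ and $\partial Y$ is finite, it is decidable whether $X$ embeds in $Y$.
\end{corollary}

Near Markov shifts have finite derived shift, so the corollary contains the decidability result of \cite{MMW}. One might hope that mixing and an entropy gap would make alternative (1) unnecessary. They do not.

\begin{theorem}\label{thm:mixing}
From nonempty sofic shifts $X_0,Y_0$ one can construct mixing sofic shifts $X\supseteq X_0$ and $Y\supseteq Y_0$ with $h(X)<h(Y)$, such that the restrictions to $X_0$ of the embeddings $X\to Y$ are exactly the embeddings $X_0\to Y_0$.
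\end{theorem}

If $X_0,Y_0$ are irreducible of equal entropy, then $X$ embeds in $Y$ exactly when $X_0$ and $Y_0$ are conjugate. Thus every solution of the embedding problem has to involve conjugacy of sofic shifts. We make no claim about the decidability of conjugacy, or of embeddability in general.

\medskip
\textbf{Structure of the paper:} Section~\ref{sec:defs} defines the strata, the monodromy and the surplus. Section~\ref{sec:markers} sets up markers in the domain, and Section~\ref{sec:deform} introduces deformations of maps. Necessity is proved in Section~\ref{sec:nec}. Sections~\ref{sec:regular} and~\ref{sec:null} show how to make a map injective over one regular or one null stratum. In Section~\ref{sec:proof} we show that these steps do not decrease the surplus of later strata, and prove Theorems~\ref{thm:top} and~\ref{thm:main}. Theorems~\ref{thm:decide} and~\ref{thm:mixing} are proved in Sections~\ref{sec:decide} and~\ref{sec:mixing}.

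\medskip
\textbf{A remark on the relation to earlier work:} The plan of the proof comes from Meyerovitch's embedding theorem for multidimensional subshifts \cite{Mey}, which builds on Lightwood's construction of embeddings from maps \cite{Li}. In \cite{Mey} an embedding is extended across the subsystems determined by stabilizers, with an alternative between conjugacy and an entropy gap at each of them. The new information is written on a partial tiling that avoids the part already embedded, and the map extension property keeps the result inside the target. We follow this plan with strata in place of stabilizers. Strictly sofic targets lack the map extension property, so we only make changes that the syntactic semigroup cannot detect. Null strata and the surplus have no counterpart in \cite{Mey}.

Green's relations were used to obtain invariants of sofic shifts in \cite{BFP,CS}, and our regular strata are related to Thomsen's irreducible components \cite{T}. The monodromy is a generalized conjugacy class in the sense of the character theory of finite monoids \cite{St}. The proof of Theorem~\ref{thm:decide} uses a pumping argument. Arguments of this kind were used by Krieger \cite{K11} to decide the existence of maps and of lower entropy factor maps between sofic shifts, and by Salo and T\"orm\"a \cite{ST} to decide the existence of sections.

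\section{Notation and definitions}\label{sec:defs}

\subsection{Subshifts}
We write $\cL(X)$ for the language of a subshift $X$ and $\cL_n(X)$ for its words of length $n$. Logarithms are to base $2$, and $h(\emptyset)=-\infty$. A map $f$ is \emph{injective over} a set $W$ if it is injective on $f^{-1}(W)$. A word is \emph{primitive} if it is not a proper power.

We use two standard facts from \cite[Chapter 4]{LM}. A proper subshift of an irreducible sofic shift has strictly smaller entropy. The entropy of a sofic shift is the upper exponential growth rate of its numbers of periodic points. We also use the theorem of Fine and Wilf \cite{FW}: a word with periods $p,q$ and length at least $p+q$ has period $\gcd(p,q)$.

\subsection{Finite semigroups and types of words}
Let $S$ be a finite semigroup, and let $S^1$ be $S$ with an identity adjoined. Fix $\omega\ge|S|$ such that $s^\omega$ is idempotent for all $s$. Then $s^{k+\omega}=s^k$ for $k\ge|S|$. Write $s\le t$ if $s\in S^1tS^1$. The equivalence classes of this preorder are Green's $\mathcal{J}$-classes, which we simply call \emph{classes}. They are partially ordered. Finite semigroups are \emph{stable} \cite[Appendix A]{RS}: if $st$ is in the class of $s$ then $s\in stS^1$, and if $ts$ is in the class of $s$ then $s\in S^1ts$.

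A class is \emph{regular} if it contains an idempotent, and \emph{null} otherwise. For a null class $J$,
\begin{equation}\label{eq:null}
sts'\notin J\qquad\text{for all }s,s'\in J,\ t\in S^1.
\end{equation}
Indeed, otherwise $s=sts'b$ for some $b$ by stability, and then $s\le(ts'b)^\omega\le s'$.

From now on $Y\subseteq B^\Z$ is a nonempty sofic shift and $X\subseteq A^\Z$ is a subshift. Two nonempty words $w,w'$ over $B$ are syntactically equivalent if $uwv\in\cL(Y)\Leftrightarrow uw'v\in\cL(Y)$ for all $u,v$. The quotient is the finite syntactic semigroup $S_Y$. Take a shortest word representing each idempotent of $S_Y$, and let $P$ be the least common multiple of their lengths.

\begin{definition}
The \emph{type} $[w]$ of a nonempty word is the pair formed by its image in $S_Y$ and its length modulo $P$. The types form a finite semigroup $S$. The second coordinate of $s\in S$ is denoted by $\deg s$. The empty word has type $1\in S^1$.
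\end{definition}

Every type is represented by a word of length at most $|S|$. Idempotents have degree $0$.

\begin{lemma}\label{lem:length}
Every idempotent of $S$ is the type of a word of length $P$. If $|w|>|S|$, then $[w]$ is the type of a word of length $n$ for every $n\ge2|S|+P$ with $n\equiv|w|\pmod P$.
\end{lemma}
\begin{proof}
For the first statement take a power of the word chosen above. If $|w|>|S|$, then two prefixes $u$ and $uv$ of $w$ have the same type, and $[u]=[u][v]^\omega$. Hence $[w]=[\alpha]e[\beta]$ with $e$ idempotent and $|\alpha|,|\beta|\le|S|$. Use the words $\alpha z^j\beta$, $j\ge1$, where $z$ has type $e$ and length $P$.
\end{proof}

\subsection{Strata}
A \emph{$J$-word} is a word whose type lies in the class $J$. For $y\in B^\Z$ the types of the words $y_{[-n,n]}$ decrease, so they eventually lie in one class $J(y)$.

\begin{definition}
Let $\cJ=\{J(y):y\in Y\}$. For $J\in\cJ$ let
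\[
\Sigma_J=\{y\in B^\Z:J(y)=J\},\qquad Y_J=\{y\in B^\Z:J(y)\ge J\}.
\]
\end{definition}

Every word of type $\ge J$ belongs to $\cL(Y)$, so $Y_J\subseteq Y$. The set $Y_J$ is a sofic shift, because it is defined by a regular set of forbidden words. It is the union of the strata $\Sigma_{J'}$ with $J'\ge J$. The stratum $\Sigma_J$ consists of the points of $Y_J$ that contain a $J$-word, so it is open in $Y_J$.

\begin{lemma}\label{lem:strata}
For $J\in\cJ$, every word of type $\ge J$ occurs in $\Sigma_J$. In particular $\Sigma_J$ is dense in $Y_J$. If $e\in J$ is idempotent, then any finitely many words of $\cL(Y_J)$ occur in one word of type $e$, and $Y_J$ is irreducible.
\end{lemma}
\begin{proof}
If $[w]\ge J$, then every $s\in J$ is the type of a word $\alpha w\beta$. Substituting such a word for a $J$-word of the same type in a point of $\Sigma_J$ gives a point of $\Sigma_J$. For the last statement take $s=e$ and concatenate.
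\end{proof}

\subsection{Monodromy}
Let $\sim$ be the smallest equivalence relation on $S$ such that $st\sim ts$ and $s\sim s^{\omega+1}$ for all $s,t$.

\begin{definition}
If $\sigma^ny=y$, the \emph{monodromy} $\mu_n(y)$ is the $\sim$-equivalence class of $s=[y_{[0,n)}]$.
\end{definition}

The monodromy is constant along orbits. Note that $J(y)$ is the class of $s^k$ for every $k\ge|S|$. In particular, periodic points lie in regular strata.

\begin{lemma}\label{lem:mono}
Suppose that $\mu_n(y)=\mu_n(y')$. Then $J(y)=J(y')$. After replacing $y'$ by a suitable shift, there are $a,b\in J(y)$ of degree $0$ such that
\[
[y_{[0,n)}]^k=a\,[y'_{[0,n)}]^k\,b\qquad\text{for all }k\ge|S|.
\]
\end{lemma}
\begin{proof}
Consider the pairs $(s,t)$ for which there are $a,b\in S^1$ with $s^k=at^kb$ for all $k\ge|S|$. This relation is reflexive and transitive. It contains $(s,s^{\omega+1})$ and $(s^{\omega+1},s)$. It also contains $(st,ts)$, since $(st)^k=s(ts)^k(ts)^{\omega-1}t$. So it contains $\sim$, and in particular $J(y)=J(y')$.

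Take such $a,b$ for $s=[y_{[0,n)}]$ and $t=[y'_{[0,n)}]$. Choose $j\ge0$ with $j\equiv-\deg a\pmod P$, and a multiple $m$ of $\omega$ with $mn\ge j$. For $k\ge|S|$ we have
\[
t^k=t^{k+m}=[y'_{[0,j)}]\,[y'_{[j,j+n)}]^k\,[y'_{[j,mn)}].
\]
So after replacing $y'$ by $\sigma^jy'$ we may assume that $\deg a=0$. Then $\deg b=0$ because $\deg s=\deg t$. Finally replace $a,b$ by $at^\omega,t^\omega b$, which lie between $s^\omega$ and $t^\omega$.
\end{proof}

\subsection{Null strata and the surplus}
Let $J\in\cJ$ be null. By \eqref{eq:null}, any two occurrences of $J$-words in a point $y\in\Sigma_J$ overlap. Let $\ell(y)$ be the least length of a $J$-word in $y$. Let $\Omega$ be the set of $y\in\Sigma_J$ in which the leftmost $J$-word of length $\ell(y)$ starts at $0$, and put
\[
\Omega_k=\{y\in\Omega:\ell(y)\le k\}.
\]
The sets $\sigma^i\Omega$, $i\in\Z$, partition $\Sigma_J$. Whether $y\in Y_J$ belongs to $\Omega_k$ depends only on $y_{[-k,2k]}$, so $\Omega_k$ is compact and open in $Y_J$.

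Define two matrices indexed by $J$:
\[
T_-(s,t)=\#\{b\in B:[b]s=t\},\qquad T_+(s,t)=\#\{b\in B:s[b]=t\}.
\]
They commute, since both products count the pairs $b,b'$ with $[b]s[b']=t$. They have no zero row by Lemma~\ref{lem:strata}. Their sum is irreducible because $J$ is a single class. Let $v$ be a positive right Perron eigenvector of $T_-+T_+$. Its eigenspace is a line, so $T_\pm v=\lambda_\pm v$ for some $\lambda_\pm\ge1$.

A \emph{$J$-cylinder} is a set $C=\{y\in Y_J:y_{[i,j)}=w\}$, specified by an interval and a $J$-word $w$. Its \emph{type} and \emph{length} are those of $w$. Put
\[
\nu(C)=\lambda_-^{\,i}\,\lambda_+^{-j}\,v([w]).
\]
By the eigenvector equations this is additive under subdivision. It therefore defines a measure on $\Sigma_J$ which has full support and is finite on compact sets.

\begin{definition}
The null class $J$ is \emph{balanced} if $\lambda_-=\lambda_+$, that is, if $\nu$ is shift invariant. For a balanced $J$ and a map $f:X\to Y$, put $m_f(y)=|f^{-1}(y)|$ and define the \emph{surplus}
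\[
\delta_J(f)=\liminf_{k\to\infty}\int_{\Omega_k}(1-m_f)\,d\nu\ \in[-\infty,\infty].
\]
\end{definition}

The function $m_f$ is Borel, since the sets $\{m_f\ge j\}$ are $\sigma$-compact. The sign of the surplus does not depend on the normalization of $v$. If $\lambda_\pm=1$, then $T_\pm$ are permutation matrices, the points of $\Sigma_J$ are eventually periodic in both directions, and $\nu$ is a multiple of counting measure.

A \emph{replacement} changes one finite subword of a point to a word of the same type and length. Replacements preserve $\nu$. Call $y,y'\in\Omega$ \emph{related} if a shift of $y'$ is obtained from $y$ by a replacement. For balanced $J$ this relation is a countable union of graphs of measure preserving partial bijections. Hence the mass transport identity
\begin{equation}\label{eq:transport}
\int_\Omega\sum_{y'}\Phi(y,y')\,d\nu(y)=\int_\Omega\sum_{y}\Phi(y,y')\,d\nu(y')
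\end{equation}
holds for every Borel function $\Phi\ge0$ supported on related pairs (see \cite{FM}).

\section{Markers in the domain: gaps and tiles}\label{sec:markers}

We use Krieger's marker lemma \cite{K82} in the form given in \cite[Lemma 3.3]{Mey}. If a clopen set $V\subseteq A^\Z$ contains no point of period less than $N$, then there is a clopen $F\subseteq V$ such that $F\cap\sigma^iF=\emptyset$ for $0<|i|<N$ and $V\subseteq\bigcup_{|i|<N}\sigma^iF$.

Given $N\ge2$, apply this to the set $V$ of points $x$ for which $x_{[-2N,2N]}$ has no period less than $N$. A suitable $F$ can be found by exhaustive search. The \emph{markers} of $x$ are the integers $i$ with $\sigma^ix\in F$. Cutting $\Z$ just before each marker divides it into finite or infinite intervals, which we call \emph{gaps}.

\begin{lemma}\label{lem:markers}
Every gap has length at least $N$. If a gap has length at least $2N$, then on its $N$-neighborhood $x$ agrees with a unique point $p\in A^\Z$ of period less than $N$. A point has no markers if and only if it has period less than $N$.
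\end{lemma}
\begin{proof}
If $t$ is at distance at least $N$ from every marker, then $x_{[t-2N,t+2N]}$ extends to a point of period less than $N$. By the theorem of Fine and Wilf this point is unique, and it is the same for consecutive values of $t$. The remaining assertions follow from the choice of $F$.
\end{proof}

Fix a base point in each periodic orbit of $A^\Z$, and a threshold $N'\ge8N$. A gap is \emph{long} if its length is at least $N'$, and \emph{short} otherwise. Let $[i,j)$ be a long gap with periodic point $p$. Let $i'\ge i+2N$ be least, and $j'\le j-2N$ greatest, such that $\sigma^{i'}p$ and $\sigma^{j'}p$ equal the base point. We call $[i,i')$ the \emph{head}, $[i',j')$ the \emph{body} and $[j',j)$ the \emph{tail}. Infinite gaps are divided in the same way, and lack a head, a tail or both.

Short gaps, heads and tails are called \emph{tiles}. A head or a tail has length in $[2N,3N)$, so the word on it determines $p$. A finite body consists of at least $N'/N-6$ full periods of the base point. All of this structure is determined by a local rule.

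\section{Deformations of maps}\label{sec:deform}

Let $\cN\subseteq\cJ$ and $L\ge1$. A position $i$ is \emph{$(\cN,L)$-quiet} in $y$ if $y_{[i-L,i+L]}$ contains no $J$-word with $J\in\cN$.

\begin{definition}
Let $f:X\to Y$ be a map. A map $g:X\to B^\Z$ is an \emph{$\cN$-deformation} of $f$ if there is $L$ such that the following hold for all $x\in X$.
\begin{enumerate}
\item[(D1)] $J(g(x))=J(f(x))$. If $x$ has least period $n$, then $\mu_n(g(x))=\mu_n(f(x))$.
\item[(D2)] Suppose that each of the positions $i\le j$ is $(\cN,L)$-quiet in at least one of $f(x),g(x)$. Then $g(x)_i=f(x)_i$ and $[g(x)_{[i,j]}]=[f(x)_{[i,j]}]$.
\end{enumerate}
\end{definition}

By (D1), $g$ maps into $Y$, has the same preimages of strata as $f$, and satisfies \eqref{eq:per} if $f$ does. By (D2), $g(x)=f(x)$ unless $J(f(x))\le J$ for some $J\in\cN$. An $\cN$-deformation is an $\cN'$-deformation for every $\cN'\supseteq\cN$.

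\begin{lemma}\label{lem:trans}
If $f_1$ is an $\cN$-deformation of $f_0$ and $f_2$ is an $\cN$-deformation of $f_1$, then $f_2$ is an $\cN$-deformation of $f_0$.
\end{lemma}
\begin{proof}
Let $L_1,L_2$ be the two constants. If $i$ is $(\cN,L_1+L_2)$-quiet in $f_0(x)$, then $f_0(x)$ and $f_1(x)$ agree on $[i-L_2,i+L_2]$, so $i$ is $(\cN,L_2)$-quiet in $f_1(x)$. Thus $i$ may be used in (D2) for both pairs. The same holds, by symmetry, if $i$ is $(\cN,L_1+L_2)$-quiet in $f_2(x)$.
\end{proof}

The next lemma locates the failure of injectivity.

\begin{lemma}\label{lem:decode}
Suppose that $f:X\to Y$ is injective over $Y_J\setminus\Sigma_J$. Then for all large $L$ the following holds. If $x,x'\in f^{-1}(Y_J)$, and $f(x)_{[-L,L]}=f(x')_{[-L,L]}$ is not a $J$-word, then $x_0=x'_0$.
\end{lemma}
\begin{proof}
Otherwise, by compactness, there are $x\ne x'$ with a common image in $Y_J$ that contains no $J$-word.
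\end{proof}

Suppose in addition that $J$ is null, and let $k\ge2L+1$. Since all $J$-words in a point overlap, two preimages of a point of $\Omega_k$ agree outside $[-k,2k]$. A point of $\Omega\setminus\Omega_k$ has at most one preimage. So $m_f$ is bounded on $\Omega$ and is at most $1$ off a compact set. For balanced $J$, the negative part of $1-m_f$ is therefore integrable, and
\begin{equation}\label{eq:surplus}
\delta_J(f)=\int_\Omega(1-m_f)\,d\nu\ \in(-\infty,\infty].
\end{equation}

\section{Necessity of the conditions for embedding}\label{sec:nec}

\begin{proposition}\label{prop:nec}
Every embedding $f:X\to Y$ satisfies the conditions of Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
An embedding preserves least periods, which gives \eqref{eq:per}. Suppose that (1) fails for $J$. Then $f(X)\cap Y_J$ is a proper subshift of $Y_J$. If $J$ is regular, then $Y_J$ is irreducible and (2) holds. If $J$ is null and balanced, then $f(X)$ misses a nonempty invariant open subset of $\Sigma_J$, by Lemma~\ref{lem:strata}. So $m_f=0$ on a subset of $\Omega$ of positive measure. Since $m_f\le1$, we get $\delta_J(f)>0$.
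\end{proof}

\section{Marker words and injectivity over a regular stratum}\label{sec:regular}

In this section $J\in\cJ$ is regular, $e\in J$ is an idempotent, and $z$ is a word of type $e$ and length $P$.

\begin{lemma}\label{lem:blocks}
Let $0\le h<h(Y_J)$. There is a set $C$ of words of type $e$ and common length $l$ such that $|C|-1>2^{hl}$, and such that the concatenations of words of $C$ form a proper subshift $W$ of $Y_J$.
\end{lemma}
\begin{proof}
Given $m$, let $l$ be the least multiple of $P$ with $l\ge m+2|S|$. Each $w\in\cL_m(Y_J)$ extends to a word $\alpha w\beta z^j$ of type $e$ and length $l$, where $|\alpha|,|\beta|\le|S|$. This word and $|\alpha|$ determine $w$. So for large $m$ there are more than $2^{hl}+2$ words of type $e$ and length $l$. Let $C$ consist of all but one of them. Then $h(W)=\frac1l\log|C|<\frac1l\log(|C|+1)\le h(Y_J)$.
\end{proof}

For each $s\in J$ fix words $\alpha_s,\beta_s$ of length at most $|S|$ with $[\alpha_s]e[\beta_s]=s$. Let $M$ be empty or a word of type $e$. For large $n\equiv\deg s\pmod P$, write $n-|\alpha_sM\beta_s|=kl+jP$ with $k\ge1$ and $0\le jP<l$. Then all the words
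\begin{equation}\label{eq:frame}
\alpha_s\,M\,c_1\cdots c_k\,z^j\beta_s\qquad(c_1,\dots,c_k\in C)
\end{equation}
have type $s$ and length $n$. We call $c_1\cdots c_k$ the \emph{string}, and $\alpha_s$ and $z^j\beta_s$ the \emph{connectors}.

We will twice use the following observation. Every subword of $u^m$ of length $2|u|$ contains $u$. So an occurrence of $u^m$ meets an interval that avoids $u$ in fewer than $2|u|$ positions.

\begin{lemma}\label{lem:supply}
Let $0\le h<h(Y_J)$. There are $n_0$ and $u_0\in\cL(Y_J)$ with the following property. For all $s\in J$ and $n\ge n_0$ with $n\equiv\deg s\pmod P$, there are at least $2^{hn}$ primitive words $w$ of type $s$ and length $n$ such that $w^\infty$ avoids $u_0$. For rational $h$, such an $n_0$ can be computed.
\end{lemma}
\begin{proof}
Use the words \eqref{eq:frame} with $M$ empty. There are $|C|^k$ of them, where $k\ge(n-2|S|)/l-1$. One that is not primitive is determined by its period and its first half, so for large $n$ there are at most $n|C|^{n/(2l)+1}$ such words. As $|C|>2^{hl}$, at least $2^{hn}$ primitive words remain once $n$ exceeds a computable bound.

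Choose a word $u\notin\cL(W)$ of type $e$, and let $u_0=u^m$ with $m|u|\ge4|u|+l+2|S|$. In $w^\infty$, strings alternate with intervals of length less than $l+2|S|$. The strings avoid $u$, and have length at least $2|u|$ for large $n$. By the observation above, $u_0$ cannot occur.
\end{proof}

If $y\in\Sigma_J$ has period $n\ge n_0$, we can take $s=[y_{[0,n)}]^{\omega+1}$ in the lemma. This gives at least $2^{hn}$ points of $\Sigma_J$ that have least period $n$, have monodromy $\mu_n(y)$, and avoid $u_0$.

\begin{proposition}\label{prop:regular}
Suppose that $f:X\to Y$ satisfies \eqref{eq:per}, that $f$ is injective over $Y_J\setminus\Sigma_J$, and that $h(f^{-1}(Y_J))<h(Y_J)$. Then $f$ has a $\{J\}$-deformation $g$ which is injective over $Y_J$ and whose image does not contain $Y_J$.
\end{proposition}
\begin{proof}
Put $X_J=f^{-1}(Y_J)$. We may assume that $X_J\ne\emptyset$. The last assertion holds for every deformation, by the entropy inequality. Fix $h$ with $h(X_J)<h<h(Y_J)$, and take $C,l,W,u_0,n_0$ from the preceding lemmas. Increase $n_0$ so that $|\cL_n(X_J)|\le2^{hn}$ for $n\ge n_0$. Let $L\ge1$ be as in Lemma~\ref{lem:decode}, and at least the radius of $f$.

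\smallskip
\emph{Step 1: periodic points.} Let $Q$ be the set of periodic points in $f^{-1}(\Sigma_J)$. There is a shift commuting injection $\theta:Q\to\Sigma_J$ such that, for $p$ of least period $n$, we have $\mu_n(\theta(p))=\mu_n(f(p))$, and $\theta(p)$ avoids $u_0$ if $n\ge n_0$. Indeed, enough orbits of least period $n$ are available by \eqref{eq:per} for $n<n_0$, and by Lemma~\ref{lem:supply} for $n\ge n_0$. By Lemma~\ref{lem:mono} we can compose $\theta$ with a shift on each orbit, so that for every base point $p\in Q$, of least period $n$, there are $a_p,b_p\in J$ of degree $0$ with
\begin{equation}\label{eq:gauge}
[f(p)_{[0,n)}]^k=a_p\,[\theta(p)_{[0,n)}]^k\,b_p\qquad(k\ge|S|).
\end{equation}
We use the same notation $a_p,b_p$ for all points in the orbit of $p$.

\smallskip
\emph{Step 2: codewords.} The sets $W$ and $f(X_J)$, and the set of points of $Y_J$ of period less than $n_0$, are proper subshifts of $Y_J$. By Lemma~\ref{lem:strata} there is a word $u$ of type $e$ that contains $u_0$ and occurs in none of them. Then $u$ does not occur in $\theta(Q)$ either. Fix $c_*\in C$ and a power $d$ of $c_*$ with $|d|\ge2|u|$. Put
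\[
M=d\,u^m\,d,\qquad\text{where }m|u|\ge4|u|+l+2|S|.
\]

A \emph{record of length $n$} consists of a kind (short gap, head or tail), an element $s\in J$ with $\deg s\equiv n$, and a word of $\cL_{n+2L}(X_J)$. We give it a \emph{codeword} of the form \eqref{eq:frame}, of type $s$ and length $n$, in which $c_k=c_*$ and $c_i\ne c_*$ for $i<k$. A given $k$ arises only from lengths $n$ within a bounded distance of $kl$. So it arises from $O(2^{hkl})$ records, while $(|C|-1)^{k-1}$ strings are available. Hence for large $N$ we can assign pairwise distinct strings, each of length at least $2|M|$, to all records of length at least $N/2$. Fix such an $N$ with $N\ge12L$ and $N\ge4|u|$.

Choose $N'\ge(|S|+8)N$ so large that a point of period less than $N$ belongs to $X$ whenever one of its subwords of length $N'$ belongs to $\cL(X)$.

\smallskip
\emph{Step 3: definition of $g$.} Given $x\in X$, take the markers of Section~\ref{sec:markers}. Move a marker $i$ to $i-2L$ if $f(x)_{[i-2L,i+2L]}$ contains a $J$-word. Form gaps, tiles and bodies from the resulting markers. Gaps now have length at least $N-2L$. On the $L$-neighborhood of a long gap, $x$ still agrees with a point $p$ of period less than $N$. Thus $p\in X$, and $f(x)=f(p)$ on the gap.

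Call a short gap \emph{active} if $f(x)$ reads a $J$-word on it and $x$ reads a word of $\cL(X_J)$ on its $L$-neighborhood. Call a long gap \emph{active} if $p\in Q$. On inactive gaps let $g(x)=f(x)$. On the body of an active long gap let $g(x)=\theta(p)$. For a tile in an active gap, let $t$ be the type of $f(x)$ on the tile, and put
\[
s=\begin{cases}t&\text{for a short gap,}\\ ta_p&\text{for a head,}\\ b_pt&\text{for a tail.}\end{cases}
\]
Then $s\in J$. For a head this holds because $ta_p\le a_p$, while by \eqref{eq:gauge} $ta_p$ is above the type of a subword of $f(p)$. Tails are similar. On the tile, let $g(x)$ be the codeword of the record formed by its kind, by $s$, and by the word of $x$ on its $L$-neighborhood. This is a local rule, so $g$ is a map.

\smallskip
\emph{Step 4: $g$ is a deformation.} By \eqref{eq:gauge}, $f(x)$ and $g(x)$ have the same type on every finite gap. Every position of an active gap is within a bounded distance of a $J$-word of bounded length, both in $f(x)$ and in $g(x)$. So for a large enough constant the quiet positions lie in inactive gaps, and (D2) follows.

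If $x$ has no markers, then $g(x)$ is $f(x)$ or $\theta(x)$, and (D1) holds. If $x$ has markers and period $n$, then the types between a marker $i$ and $i+n$ agree, so the monodromies agree. To compare classes, take arbitrarily large intervals each of whose ends is at a marker, in an inactive gap, or $k\ge|S|$ full periods inside an infinite active body. Write $\tau$ for the type of one period of $\theta(p)$, as in \eqref{eq:gauge}. A right end of the last sort makes the type of $g(x)$ end in $\tau^k$, where the type of $f(x)$ ends in $\tau^kb_p$. Both of these elements lie in $J$, so by stability each is a right multiple of the other. The left end is symmetric. Hence $J(g(x))=J(f(x))$.

\smallskip
\emph{Step 5: injectivity.} Since $g=f$ over $Y_J\setminus\Sigma_J$, it suffices to recover $x\in f^{-1}(\Sigma_J)$ from $g(x)$. For such $x$, every gap on which $f(x)$ contains a $J$-word is active. For a long gap this is because it contains $|S|$ full periods of $p$, so that $J(f(p))=J$. We claim:
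\begin{equation}\label{eq:cover}
\text{if $f(x)_{[i-L,i+L]}$ is a $J$-word, then $[i-L,i+L]$ meets an active gap.}
\end{equation}
This is clear if the interval lies in one gap. Otherwise it contains a marker, which must be a moved one. The gap starting at that marker has a $J$-word in its first $4L+1$ positions, so it is active.

The point $g(x)$ is a concatenation of pieces of three sorts. The first are the central words $u^m$ of the codewords. The second are connectors, and consecutive connectors have total length less than $l+2|S|$. All remaining pieces avoid $u$ and have length at least $2|u|$: they are the inactive gaps, the active bodies, the strings and the words $d$. By the observation before Lemma~\ref{lem:supply}, every occurrence of $u^m$ lies in the copy of $M$ inside some codeword. These copies are separated by at least $2|M|$ positions, so $g(x)$ determines where they are.

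Suppose that $g(x)$ contains a codeword. Reading blocks of length $l$ after each copy of $M$, up to the first $c_*$, we obtain its string and hence its record. The record gives the position and kind of the tile, and $x$ on its $L$-neighborhood. A head or tail determines $p$, and the adjacent body extends to the next codeword in that direction, or forever if there is none. So we know all active gaps, and we know $x$ on their $L$-neighborhoods. This determines $f(x)$ on the active gaps, and elsewhere $f(x)=g(x)$. By \eqref{eq:cover} and Lemma~\ref{lem:decode}, the remaining coordinates of $x$ are determined.

If $g(x)$ contains no codeword, there are two cases. Either $x\in Q$ has period less than $N$ and $g(x)=\theta(x)$, or $x$ has no active gap and $g(x)=f(x)$. In the first case $g(x)$ determines $x$, and has period less than $N$. In the second case $x$ is the only $f$-preimage of $g(x)$, by \eqref{eq:cover} and Lemma~\ref{lem:decode}. Then $g(x)$ cannot have period less than $N$, since otherwise $x$ would too, and its single gap would be active. So $g(x)$ tells the two cases apart.
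\end{proof}

\section{Packing cylinders and injectivity over a null stratum}\label{sec:null}

In this section $J\in\cJ$ is null. The next lemma takes the place of the entropy comparison. It matches cylinders without regard to their positions.

\begin{lemma}\label{lem:pack}
Let $C_1,\dots,C_m$ be $J$-cylinders, with repetitions allowed, and let $K$ be a nonempty compact open subset of $\Sigma_J$. Suppose that $J$ is not balanced, or that $\sum_i\nu(C_i)<\nu(K)$. Then $K$ and each $C_i$ can be partitioned into finitely many $J$-cylinders, so that there is a non-surjective injection from the list of all pieces of the $C_i$ to the pieces of $K$ which preserves type and length.
\end{lemma}
\begin{proof}
Let $s\in J$. Since $T_-$ has no zero row, stability gives a nonempty word $w$ with $[w]s=s$. Then $[w]^\omega s=s$, and by Lemma~\ref{lem:length} the matrix $T_-^P$ has positive diagonal. So does $T_+^P$. Put $T=T_-^PT_+^P$.

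For $s,t\in J$ write $s\approx t$ if $t=[\alpha]s[\beta]$ with $|\alpha|$ and $|\beta|$ divisible by $P$. Because of the positive diagonals, this means that $T^r(s,t)>0$ for some $r$. If $t=[\alpha]s[\beta]\in J$ for arbitrary $\alpha,\beta$, then $s=[\alpha']t[\beta']$ for some $\alpha',\beta'$. By going around this loop $P$ times we can arrange that $|\alpha'\alpha|$ and $|\beta\beta'|$ are divisible by $P$. It follows that $\approx$ is an equivalence relation, so $T$ is a direct sum of primitive matrices. It also follows that the block containing $[\alpha]s[\beta]\in J$ depends only on $s$, $|\alpha|$ and $|\beta|$.

Fix one block $I\subseteq J$, and partition $K$ into $J$-cylinders. Subdivide every cylinder in the two families, by specifying suitable numbers of further letters on the left and on the right, so that all types lie in $I$. The elements of $I$ have the same degree. So after specifying multiples of $P$ further letters, all pieces have the same length. Let the row vectors $\xi,\zeta$, indexed by $I$, count the pieces of the $C_i$ and of $K$ by type.

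If $J$ is balanced, the hypothesis says that $\xi v<\zeta v$. If, say, $\lambda_-<\lambda_+$, specify $rP$ more letters on the left in the first family, and $rP$ more on the right in the second. The lengths remain equal, while $\xi v$ and $\zeta v$ are multiplied by $\lambda_-^{rP}$ and $\lambda_+^{rP}$. So in all cases we may assume that $\xi v<\zeta v$.

Finally specify $rP$ more letters on both sides in both families. The counts become $\xi T^r$ and $\zeta T^r$. By the Perron--Frobenius theorem for the block $I$, every entry of $(\zeta-\xi)T^r$ is positive for large $r$.
\end{proof}

\begin{proposition}\label{prop:null}
Suppose that $f:X\to Y$ is injective over $Y_J\setminus\Sigma_J$, and that $J$ is not balanced or $\delta_J(f)>0$. Then $f$ has a $\{J\}$-deformation $g$ which is injective over $Y_J$ and whose image does not contain $Y_J$.
\end{proposition}
\begin{proof}
Take $L$ from Lemma~\ref{lem:decode}. Choose $k\ge2L+1$ such that $\Omega_k\ne\emptyset$ and, in the balanced case, $\int_{\Omega_k}m_f\,d\nu<\nu(\Omega_k)$. Put $D=f^{-1}(\Omega_k)$. A point $x\in D$ is determined by $x_{[-k,2k]}$ and $f(x)$.

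For $n\ge2k$ consider the finite set of pairs
\[
R_n=\{(x_{[-k,2k]},\,f(x)_{[-n,n]}):x\in D\}.
\]
The second coordinate of a pair defines a $J$-cylinder contained in $\Omega_k$. By compactness, the number of pairs whose cylinder contains $y\in\Omega_k$ decreases to $m_f(y)$ as $n\to\infty$. So for large $n$, Lemma~\ref{lem:pack} applies to the cylinders indexed by $R_n$ and to $K=\Omega_k$.

For $x\in D$, take its pair, and the piece of the corresponding cylinder that contains $f(x)$. This piece specifies an interval and a word on it. Let $g(x)$ be obtained from $f(x)$ by replacing that word, in place, by the word of the matched piece of $\Omega_k$.

The interval, the old word and the new word are locally constant functions of $x\in D$. The set $D$ is compact, is open in $f^{-1}(Y_J)$, and is disjoint from its nontrivial shifts. So these functions extend to a clopen set $D'\subseteq X$ with $D'\cap f^{-1}(Y_J)=D$. We take $D'$ so small that $f(x)$ still reads the old word for $x\in D'$, and that the intervals belonging to different visits of an orbit to $D'$ are disjoint. Define $g(x)$ for all $x\in X$ by performing the replacement at every such visit. We have exchanged disjoint $J$-words of bounded length for words of the same type and length, so $g$ is a $\{J\}$-deformation.

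For $x\in D$, the orbit of $g(x)$ meets $\Omega$ in a single point, and this point lies in the matched piece. So the orbit of $g(x)$ determines the pair and the piece used for $x$. These determine which point of the orbit is $g(x)$, then $f(x)$, and then $x$. Thus $g$ maps distinct orbits through $D$ to distinct orbits through $\Omega_k$, and it misses the unmatched pieces. All these orbits are infinite. On the rest of $f^{-1}(Y_J)$ we have $g=f$, which is injective there and misses the orbits through $\Omega_k$.
\end{proof}

\section{Persistence of the surplus and proof of the embedding theorem}\label{sec:proof}

Deformations clearly preserve \eqref{eq:per} and the entropy inequalities. The surplus needs an argument, because a deformation can move mass out to infinity in $\Omega$. We show that this does no harm when each earlier step leaves some word unused.

In the next two statements $J$ is a balanced null class and $\cN\subseteq\cJ$. The map $g:X\to Y$ is injective over $Y_J\setminus\Sigma_J$, and $g(X)$ contains no $Y_{J'}$ with $J'\in\cN$.

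\begin{lemma}\label{lem:finite}
Suppose that $\delta_J(g)<\infty$, and let $L\ge1$. Let $n(y)$ be the number of positions of $y$ that are not $(\cN,L)$-quiet, and let $E=\{y\in\Omega:n(y)>0\}$. Then $\nu(E)<\infty$, and $n(y)<\infty$ for almost every $y\in\Omega\cap g(X)$.
\end{lemma}
\begin{proof}
For each $J'\in\cN$ choose a $J'$-word $u_{J'}$ that does not occur in $g(X)$. Let $U$ be the set of $y\in\Omega$ that contain one of these words. Since $m_g=0$ on $U$, equation \eqref{eq:surplus} gives $\nu(U)<\infty$.

Extend $u_{J'}$ to a $J'$-word $u_{J'}w$ with $|w|>|S|$. Every type $\le J'$ is the type of a word $\alpha u_{J'}w\beta$, and by Lemma~\ref{lem:length} we can vary the length of $w$. So there is $L'\ge L$ such that every word of length $2L'+1$ containing a $J'$-word, $J'\in\cN$, has the same type as a word of that length containing $u_{J'}$. Fix such a substitute for each of these words.

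For $y\in\Omega\setminus U$ and each position $i$ that is not quiet in $y$, replace $y_{[i-L',i+L']}$ by its substitute. Send one unit of mass from $y$ to the point $y'\in U$ in the orbit of the result. Every occurrence of a word $u_{J'}$ in the result meets the altered interval. So, given $y'$, there are boundedly many possibilities for this interval and its former contents, and these determine $(y,i)$. By \eqref{eq:transport},
\[
\int_{\Omega\setminus U}n(y)\,d\nu(y)\le\mathrm{const}\cdot\nu(U)<\infty.
\]
Both assertions follow.
\end{proof}

\begin{proposition}\label{prop:persist}
If $g$ is an $\cN$-deformation of $f$, then $\delta_J(g)\ge\delta_J(f)$.
\end{proposition}
\begin{proof}
We may assume that $\delta_J(g)<\infty$. Apply Lemma~\ref{lem:finite} with the constant $L$ of the deformation. By (D2), $f^{-1}(y)=g^{-1}(y)$ for $y\in\Omega\setminus E$.

For $y\in E$ with $n(y)<\infty$, let $\Phi(y,y')$ be the number of $x\in g^{-1}(y)$ for which $f(x)$ lies in the orbit of $y'$. For other $y$ let $\Phi(y,y')=0$. For the points $x$ being counted, (D2) shows that $f(x)$ is obtained from $y$ by a replacement. So $\Phi$ is supported on related pairs in $E\times E$. We have $\sum_{y'}\Phi(y,y')=m_g(y)$ for almost every $y\in E$. Distinct points of $g^{-1}(\Omega)$ lie in distinct orbits, so $\sum_y\Phi(y,y')\le m_f(y')$. By \eqref{eq:transport},
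\[
\int_Em_g\,d\nu\le\int_Em_f\,d\nu,
\]
and the left side is finite. Now let $k\to\infty$ in the identity
\[
\int_{\Omega_k}(1-m_f)\,d\nu=\int_{\Omega_k}(1-m_g)\,d\nu+\int_{E\cap\Omega_k}m_g\,d\nu-\int_{E\cap\Omega_k}m_f\,d\nu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:nec}. Let $f$ satisfy the conditions. List $\cJ$ as $J_1,\dots,J_r$ so that $J_i>J_j$ implies $i<j$. Let $\cN_i$ consist of the classes among $J_1,\dots,J_i$ for which (1) fails. Starting from $f_0=f$, we construct an $\cN_i$-deformation $f_i$ of $f$ which is injective over $\Sigma_{J_1}\cup\dots\cup\Sigma_{J_i}$, and whose image contains no $Y_J$ with $J\in\cN_i$.

Suppose that $f_{i-1}$ has been constructed, and put $J=J_i$. Then $f_{i-1}$ is injective over $Y_J\setminus\Sigma_J$. If (1) holds for $J$, it holds for every $J'\ge J$ in $\cJ$. So no class of $\cN_{i-1}$ is above $J$, and $f_{i-1}=f$ on $f^{-1}(Y_J)$. In this case put $f_i=f_{i-1}$. If (2) holds, apply Proposition~\ref{prop:regular} to $f_{i-1}$. If (1) fails and (3) holds, apply Proposition~\ref{prop:null} to $f_{i-1}$. This is allowed because, for balanced $J$, Proposition~\ref{prop:persist} gives $\delta_J(f_{i-1})\ge\delta_J(f)>0$.

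A $\{J\}$-deformation changes nothing over the earlier strata. By Lemma~\ref{lem:trans}, $f_i$ has the required properties. The map $f_r$ is the desired embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Necessity is clear. Let $w$ be a synchronizing word. Every word of $\cL(Y)$ that begins and ends with $w$ is syntactically equivalent to $w$. Given $v\in\cL(Y)$, choose $v_1,v_2$ with $wv_1vv_2w\in\cL(Y)$. Then $(wv_1vv_2)^Pw$ has type $[w]$, so $[w]\le[v]$. A word of $\cL(Y)$ that contains a synchronizing word is synchronizing. It follows that the types of the synchronizing words form one class $J$, with $Y_J=Y$ and $\Sigma_J=Y\setminus\partial Y$. This class is regular by \eqref{eq:null}.

Next, any two points $y,y'\in\Sigma_J$ of period $n$ have the same monodromy. To see this, put $w=(y_{[0,n)})^{\omega+1}$ and $w'=(y'_{[0,n)})^{\omega+1}$. These are synchronizing words of equal length, and $ww,w'w'\in\cL(Y)$. Choose words $a=wvw'$ and $c=w'v'w$ in $\cL(Y)$, and put $b=(ca)^{P-1}cw$. Then $[ab]=[w]$ and $[ba]=[w']$.

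So \eqref{eq:per} holds for monodromies occurring in $\Sigma_J$ by the assumed inequality. For the other monodromies it holds because $f$ is injective over $\partial Y$. Proposition~\ref{prop:regular} gives the embedding.
\end{proof}

\section{Deciding the existence of a thin embedding}\label{sec:decide}

Call $J\in\cJ$ \emph{small} if $Y_J$ has finitely many orbits. For regular $J$, the irreducible sofic shift $Y_J$ is one periodic orbit if $J$ is small, and has positive entropy otherwise. For null $J$, the set $Y_J$ is always infinite. We first show that for thin embeddings the surplus reduces to a count of orbits.

\begin{proposition}\label{prop:thin}
A subshift $X$ has a thin embedding in $Y$ if and only if there is a map $f:X\to Y$ that satisfies \eqref{eq:per} and the following conditions.
\begin{enumerate}
\item[(a)] If $J$ is regular and not small, then $h(f^{-1}(Y_J))<h(Y_J)$.
\item[(b)] If $J$ is regular and small, then $f$ is injective over $Y_J$.
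\item[(c)] If $J$ is null and small, then $f^{-1}(\Sigma_J)$ has fewer orbits than $\Sigma_J$.
\end{enumerate}
\end{proposition}
\begin{proof}
A thin embedding satisfies these conditions, as in Proposition~\ref{prop:nec}. Conversely, repeat the induction in the proof of Theorem~\ref{thm:main}. This time let $\cN_i$ consist of the classes $J$ among $J_1,\dots,J_i$ with $Y_J$ infinite, and do nothing at small regular classes. We only have to check that $\delta_J(g)>0$ when $J=J_i$ is null and balanced and $g=f_{i-1}$. Assume that $\delta_J(g)<\infty$, and put $\cN=\cN_{i-1}$.

Let $q$ be a common period of the finite shifts $Y_{J'}$. A point of $Y_J$ that contains no $J'$-word with $J'\in\cN\cup\{J\}$ has period $q$. By compactness there is $L$ such that $y_j=y_{j+q}$ whenever $j$ is $(\cN\cup\{J\},L)$-quiet in $y\in Y_J$. Apply Lemma~\ref{lem:finite} with this $L$. As $\Sigma_J$ has no periodic points, $\Omega\setminus E\subseteq\Omega_{2L+1}$. Therefore $\nu(\Omega)<\infty$.

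If $\lambda_\pm=1$, then $\Omega$ is a finite set of points that are eventually periodic in both directions. So $J$ is small, and (c) says that $\delta_J(g)>0$. If $\lambda_\pm>1$, then $\nu$ has no atoms. The points of $\Omega$ with $n(y)<\infty$ are eventually periodic in both directions, so they form a countable set. By Lemma~\ref{lem:finite}, $\nu(\Omega\cap g(X))=0$, and $\delta_J(g)=\nu(\Omega)>0$.
\end{proof}

We use the standard effective constructions for sofic shifts \cite[Chapters 3 and 4]{LM}. One can compute images and preimages under maps, decide inclusions, and compare entropies. A sofic shift has finitely many orbits exactly when the edge shift of a right-resolving presentation does. This can be read off the graph. In that case all points are eventually periodic in both directions, and the orbits can be listed.

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
We define a decidable property of maps which implies the conditions of Proposition~\ref{prop:thin}. We then show that if a thin embedding exists, some map of computably bounded radius has this property.

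\smallskip
\emph{Step 1: constants.} Let $\psi:A^+\to S_X$ be the syntactic morphism of $\cL(X)$. For an idempotent $\varepsilon\in\psi(\cL(X))$, let $X_\varepsilon\subseteq X$ be the sofic shift of points all of whose subwords $w$ satisfy $\psi(w)\ge\varepsilon$. As in Lemma~\ref{lem:strata}, any finitely many words of $X_\varepsilon$ occur in one word of $\psi^{-1}(\varepsilon)$.

Say that $\varepsilon$ is \emph{insertable} in $w\in\cL(X)$ if $w=w_1w_2$, with either factor possibly empty, and $\psi(w_1)\varepsilon\psi(w_2)=\psi(w)$. As in Lemma~\ref{lem:length}, such an $\varepsilon$ exists when $|w|>|S_X|$. Let $\eta(w)$ be the largest value of $h(X_\varepsilon)$ for insertable $\varepsilon$, or $-\infty$ if there is none.

Let $J$ be regular and not small, and put
\[
\cW_J=\{w\in\cL(X):\eta(w)<h(Y_J)\}.
\]
This is a computable regular language, closed under taking subwords. Its exponential growth rate is the entropy of the sofic shift $V_J$ of points all of whose subwords lie in $\cW_J$. If $w^\infty\in V_J$, then some power of $w$ has an idempotent image $\varepsilon$, which is insertable in that power. So $w^\infty\in X_\varepsilon$ and $h(X_\varepsilon)<h(Y_J)$. Counting periodic points gives $h(V_J)<h(Y_J)$. Choose positive rationals $h_J,h'_J$ with $h(V_J)<h_J<h'_J<h(Y_J)$.

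Compute $N>\max(|S_X|,2|S|+P)$ that exceeds the least periods of all periodic points in the shifts $Y_J$ with $J$ small, and that satisfies the following for every regular $J$ which is not small:
\begin{itemize}
\item $|\cW_J\cap A^n|\le2^{h_Jn}$ for all $n\ge N$;
\item $N\ge n_0$, where $n_0$ is given by Lemma~\ref{lem:supply} for $h'_J$;
\item $2H(1/N)\le h'_J-h_J$, where $H$ is the binary entropy function.
\end{itemize}
The first requirement is effective because the counts are submultiplicative. Put $N'=(|S_X|+8)N$, and use the tiles and bodies of Section~\ref{sec:markers}.

Call a map $f:X\to Y$ \emph{certified} if it satisfies (b) and (c), satisfies \eqref{eq:per} for $n<N$, and has the following property:
\begin{enumerate}
\item[(a$'$)] If $J$ is regular and not small, and $f(x)\in Y_J$, then the word on every tile of $x$ belongs to $\cW_J$.
\end{enumerate}
Whether a given local rule defines a certified map is decidable. Indeed, (a$'$) concerns words of bounded length in $f^{-1}(Y_J)$. Conditions (b) and (c) require $f^{-1}(Y_J)$ to have finitely many orbits for small $J$, and can then be checked on the list of orbits.

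\smallskip
\emph{Step 2: a certified map yields a thin embedding.} Let $J$ be regular and not small. A point of $f^{-1}(Y_J)$ of least period $n\ge N$ has markers, and has at most $n/N$ tiles in each period. It is determined by the first and last positions of its tiles modulo $n$, together with the words on them. So there are at most
\[
2^{2H(1/N)n}\,2^{h_Jn}\le2^{h'_Jn}
\]
such points. Since $f^{-1}(Y_J)$ is sofic, (a) follows. By (b), no point of least period $n\ge N$ is mapped to a small stratum. So Lemma~\ref{lem:supply} gives \eqref{eq:per} for $n\ge N$, and Proposition~\ref{prop:thin} applies.

\smallskip
\emph{Step 3: reducing the radius.} Let $\rho$ be a thin embedding. For each $\varepsilon$ choose $u_\varepsilon\in\psi^{-1}(\varepsilon)$ such that $u_\varepsilon\notin\cL(\rho^{-1}(Y_J))$ for every $J$ with $X_\varepsilon\not\subseteq\rho^{-1}(Y_J)$. Let $K$ be a multiple of $P\cdot N!$ that exceeds the radius of $\rho$ and a further bound given in Step~4. For each $w\in\cL(X)$ with $|w|\ge N$, choose an insertable $\varepsilon$ with $h(X_\varepsilon)=\eta(w)$ and a corresponding factorization, and put $\hat w=w_1u_\varepsilon^Kw_2$.

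Given $x\in X$, form a point $\hat x$, defined up to a shift, as follows. Change the word $w$ on each tile to $\hat w$. Between each body and each adjacent head or tail, insert $K$ more periods of the body. A body has at least $|S_X|$ periods, so this does not change its image under $\psi$. Thus $\hat x\in X$, and the periodic point $p$ of every body lies in $X$. An \emph{enlarged tile} is a word $\hat w$ together with the periods inserted next to it. Its length is at least $K$, and is congruent modulo $P$ to the length of the tile.

On a body, $\rho(\hat x)$ agrees with $\rho(p)$, and there we let $f(x)=\rho(p)$. On a tile, let $f(x)$ be a word of the right length with the type that $\rho(\hat x)$ has on the enlarged tile. Such a word exists by Lemma~\ref{lem:length}, and we choose it as a function of type and length. This type depends only on the words and kinds of the tile and of the tiles adjacent to it. So $f$ is a map whose radius is bounded in terms of $N'$ and the marker set $F$. This bound is computable from $X$ and $Y$, and does not depend on $\rho$ or $K$. By construction,
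\begin{equation}\label{eq:pump}
J(f(x))=J(\rho(\hat x)).
\end{equation}
In particular $f(X)\subseteq Y$.

\smallskip
\emph{Step 4: this map is certified.} On points of period less than $N$ we have $f=\rho$, which gives \eqref{eq:per} for $n<N$. Let $J$ be regular and not small, and suppose that a tile of $x$ carries a word $w\notin\cW_J$. The idempotent chosen for $w$ satisfies $h(X_\varepsilon)\ge h(Y_J)>h(\rho^{-1}(Y_J))$. Since $\hat x$ contains $u_\varepsilon$, we have $\rho(\hat x)\notin Y_J$. By \eqref{eq:pump}, (a$'$) holds.

Now let $J$ be small, and put $Z=\rho^{-1}(Y_J)$ and $q=N!$. There is $d$ such that each $z\in Z$ has period $q$ on two rays $(-\infty,i)$ and $[i+d,\infty)$. We require $K\ge d+2q+2$ for all small $J$. Then deleting an occurrence of a power $u^K$ from $z\in Z$ gives a shift of $z$. Indeed, at least $|u|+q$ positions of the occurrence lie in one of the rays, say the right one. By the theorem of Fine and Wilf, $u^K$ has period $\gcd(|u|,q)$. So $z$ has period $q$ from the start of the occurrence onwards, and $q$ divides the deleted length.

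Suppose that $f(x)\in\Sigma_J$, so that $\hat x\in Z$. The point $x$ is recovered from $\hat x$ by deleting $K$-th powers. Hence $x$ is a limit of shifts of $\hat x$, and $x\in Z$. Then $x$ is eventually periodic in both directions with periods less than $N$, so it has finitely many markers. Only finitely many deletions are therefore needed, and $x$ is a shift of $\hat x$. By \eqref{eq:pump}, $f^{-1}(\Sigma_J)\subseteq\rho^{-1}(\Sigma_J)$. This gives (c). It also gives (b), because for regular $J$ the points of $Z$ have period less than $N$.

The algorithm tests all local rules up to the radius found in Step~3, and answers yes if one of them defines a certified map.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
By the proof of Theorem~\ref{thm:top}, each $Y_J$ is equal to $Y$ or contained in $\partial Y$. Since $h(X)<h(Y)$ and $\partial Y$ is finite, every embedding is thin.
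\end{proof}

\section{Reduction to mixing shifts with an entropy gap}\label{sec:mixing}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Fix $q$ larger than the number of vertices in a presentation of $X_0$. Let $Z$ be a nonempty sofic shift, and let $D$ be a nonempty finite set of new symbols, called separators. Let $Z^D$ be the subshift generated by the concatenations of words $dw$, where $d\in D$, $w\in\cL(Z)$, and $|w|$ is a positive multiple of $q$. This is an irreducible sofic shift of entropy at least $\frac{\log|D|}{q+1}$. Separators are synchronizing and can recur at the coprime distances $q+1$ and $2q+1$, so $Z^D$ is mixing. No word of $Z$ is synchronizing, because of the congruence condition. Hence $\partial(Z^D)=Z$.

Let $X=X_0^D$, with $D$ so large that $h(X)>h(Y_0)$, and let $A$ be the alphabet of $X$. Let $Y=Y_0^{D'}$, where $D'\supseteq D$ has $2|A|^{(q+1)^2}$ elements. Then $h(Y)>h(X)$.

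Let $\rho:X\to Y$ be an embedding. By entropy, some $v\in\cL(X)$ has an image under the local rule of $\rho$ that contains a separator. We may assume that $v$ ends with a separator. Suppose that the image of some $w\in\cL(X_0)$ also contains a separator. After extending $w$ to the left, there is a word $p$ with $0<|p|<q$ such that $p^kw\in\cL(X_0)$ for all $k$. The point $\rho(p^\infty)$ has period less than $q$, so it has no separator. Hence for large $k$ the image of $vp^kw\in\cL(X)$ has two consecutive separators at distance $c+k|p|$, where $c$ is a constant. This cannot be congruent to $1$ modulo $q$ for two consecutive values of $k$. Therefore $\rho(X_0)\subseteq Y_0$.

Conversely, let $\rho_0:X_0\to Y_0$ be an embedding. Fix a multiple $R$ of $q(q+1)$ that exceeds its radius, a word $w_0\in\cL_q(Y_0)$, and $d_0\in D$. Define $f:X\to Y$ as follows. Keep the separators. Replace each maximal run without separators of length at most $2R$ by a fixed word of $Y_0$ of the same length. In a longer run, overwrite the first $R$ letters by a power of $w_0d_0$ and the last $R$ letters by a power of $d_0w_0$, if the run has those ends. Apply the local rule of $\rho_0$ to the rest. Then $f$ extends $\rho_0$, and $f^{-1}(\partial Y)=X_0$.

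Suppose that $q_n(X\setminus X_0)>0$. Counting separators shows that there is $j\equiv n\pmod q$ with $1\le j\le n/(q+1)$. The largest such $j$ satisfies $(q+1)j\ge j+q>n/(q+1)$. Consider points of $Y$ of period $n$ with $j$ separators in each period. Split $D'$ into halves, and take the first separator from one half and the others from the other half. These points have least period $n$, so
\[
q_n(Y\setminus\partial Y)\ge(|D'|/2)^j\ge|A|^n\ge q_n(X\setminus X_0).
\]
By Theorem~\ref{thm:top}, $\rho_0$ extends to an embedding of $X$ in $Y$.
\end{proof}

The same construction shows that null strata give real obstructions for mixing targets. Let $Y_0$ be the orbit closure of $0^\infty1^\infty$, and let $X_0$ be the union of $Y_0$ and the orbit of $0^\infty21^\infty$. These shifts have the same entropy and the same periodic points. A map $X_0\to Y_0$ that satisfies \eqref{eq:per} sends two orbits to the one orbit of the null stratum, so its surplus is negative. Thus $X_0$ does not embed in $Y_0$, and the mixing shift $X$ does not embed in $Y$.

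\end{document}
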